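\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\one{{\mathbf 1}}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{From DiPerna--Lions solutions\\ to Boltzmann processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean--Vlasov jump SDE whose forward equation is the spatially inhomogeneous Boltzmann equation
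$$\partial_tf+v\cdot\nabla_xf=Q^+(f)-Q^-(f)$$
with angular cutoff, for large data and without mollification in space. Although $Q^\pm(f)$ are not known to be locally integrable, we show that every DiPerna--Lions solution is the family of time marginals of a Markov process whose position is the integral of its velocity and whose collisions occur at the Boltzmann rate. In general, the collisions are allowed to accumulate on a closed null set of times. For hard spheres and periodic plane-symmetric data of arbitrary size, we construct solutions with $Q^\pm(f)\in L^1$, with no truncation of small relative velocities. In this case the SDE has a global strong solution in the ordinary sense.\medskip\\
{\bf Keywords:} Boltzmann equation, McKean--Vlasov SDE, superposition principle, renormalized solution, Poisson random measure.\\
{\bf Mathematics Subject Classification (2020):} 60H30, 60J76, 35Q20, 82C40.
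\end{abstract}

\section{Introduction}\label{s1}

The position and the velocity of a tagged molecule in a dilute gas are expected to obey the distribution dependent SDE
\begin{equation}\label{1.1}
\begin{aligned}
&dX_t=V_t\,dt,\\
&dV_t=\int\big(v'(V_{t-},w,\sigma)-V_{t-}\big)
\one_{\{u\le B(V_{t-}-w,\sigma)f(t,X_t,w)\}}N(dt,dw,d\sigma,du),\\
&{\rm Law}(X_t,V_t)=f(t,x,v)\,dx\,dv .
\end{aligned}
\end{equation}
Here $d\ge2$, $X_t$ takes values in $\D=\R^d$ or $\D=\T^d$, and $V_t$ in $\R^d$. The function $B\ge0$ is the collision kernel, and $N$ is a Poisson random measure on $(0,\infty)\times\R^d\times S^{d-1}\times(0,\infty)$ with intensity $dt\,dw\,d\sigma\,du$. A collision turns the velocities $v,w$ into
$$v'=\frac{v+w}2+\frac{|v-w|}2\,\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\,\sigma .$$
Solutions to \eqref{1.1} are called {\it Boltzmann processes}. The problem of constructing them goes back to McKean \cite{McK} and Tanaka \cite{Tan}. We refer to \cite{Szn}, \cite{Fou} for spatially homogeneous gases, to \cite{GM}, \cite{ARS}, \cite{FRS} for interactions mollified in $x$, and to \cite{RS} for \eqref{1.1} itself under additional assumptions on $f$.

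A formal application of It\^o's formula shows that the density $f$ in \eqref{1.1} solves the Boltzmann equation
\begin{equation}\label{1.2}
\partial_tf+v\cdot\nabla_xf=Q^+(f)-Q^-(f),\qquad f(0)=f_0,
\end{equation}
where, with the variables $t,x$ suppressed,
\begin{align*}
Q^+(f)(v)&=\iint B(v-w,\sigma)f(v')f(w')\,dw\,d\sigma,\\
Q^-(f)(v)&=\iint B(v-w,\sigma)f(v)f(w)\,dw\,d\sigma .
\end{align*}
By the theorem of DiPerna and Lions \cite{DL}, equation \eqref{1.2} has a global solution for all data with finite second moments and entropy. Our aim is to attach a Boltzmann process to each of these solutions.

If a solution $f$ is inserted into the coefficients, \eqref{1.1} becomes an ordinary SDE, for which one has to find a solution with prescribed marginals. For nonlinear Fokker--Planck equations this linearization is carried out in \cite{BR}, where the last step is supplied by the superposition principle \cite{Tre}. There are superposition principles for jump processes as well \cite{FX}, \cite{RXZ}, but they require the generator, applied to a test function, to be integrable against $f$. For cutoff kernels the natural condition of this type is
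\begin{equation}\label{1.3}
\int_0^T\!\!\iint Q^-(f)\,dx\,dv\,dt<\infty\quad\mbox{for all }T>0 .
\end{equation}
The integrand is quadratic in $f$ at the same point $x$, and the known a priori bounds do not give \eqref{1.3}, even locally. This is why DiPerna--Lions solutions are defined by renormalization, and it places them outside the scope of those principles.

We prove a superposition principle for kinetic equations in which \eqref{1.3} is replaced by the local conservation of mass (Theorem \ref{t2.3}). It applies to every DiPerna--Lions solution, and gives a Markov process which is defined for all times and has exactly the marginals $f(t)$. The price is that the collisions are allowed to accumulate on a closed null set of times, across which the position remains absolutely continuous; see Definition \ref{d2.2}. {\it We do not prove that this set is empty in general.} We do prove it in the plane-symmetric case, for a class of kernels which contains hard spheres, by constructing solutions which satisfy \eqref{1.3} for data of arbitrary size (Theorem \ref{t3.3}). The main result on \eqref{1.1}, covering both cases, is Theorem \ref{t4.1}. It is compared with earlier work in Remark \ref{r4.2}, and uniqueness is discussed in Remark \ref{r4.3}.

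\medskip\noindent{\bf Notations.} We set $\T=\R/\mathbb Z$, $E=\D\times\R^d$, $z=(x,v)$, and write $\Phi_t(x,v)=(x+tv,v)$ for the free flow, which preserves the Lebesgue measure $dz$. On $\T^d$, $|x-y|$ stands for the geodesic distance. The integral of $\vf$ with respect to a measure $\mu$ is denoted by $\mu(\vf)$. By $\cT$ we denote the set of nonnegative dyadic rationals, and by $N_{\le r}$, $N_{>r}$ the restrictions of a point measure $N$ to the times in $(0,r]$ and $(r,\infty)$, respectively.

\section{From kinetic equations to jump processes:\\ general scheme}\label{s2}

Let $\Theta$ be a locally compact Polish space with a Radon measure $\lambda$, and let $k:[0,\infty)\times E\times\Theta\to[0,\infty)$ and $c:\R^d\times\Theta\to\R^d$ be Borel maps. For $Z=(X,V)$ we consider the equation
\begin{equation}\label{2.1}
dX_t=V_t\,dt,\quad dV_t=\int\big(c(V_{t-},\theta)-V_{t-}\big)\one_{\{u\le k(t,Z_{t-},\theta)\}}N(dt,d\theta,du),
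\end{equation}
where $N$ is a Poisson random measure with intensity $dt\,\lambda(d\theta)\,du$. The collision rate is $\nu(t,z)=\int k(t,z,\theta)\lambda(d\theta)\in[0,\infty]$. For Borel $\vf\ge0$ we put
\begin{align*}
S_{s,t}\vf(z)&=\vf(\Phi_{t-s}z)\exp\Big(-\int_s^t\nu(r,\Phi_{r-s}z)\,dr\Big),\\
J_t\vf(x,v)&=\int\vf(x,c(v,\theta))\,k(t,x,v,\theta)\,\lambda(d\theta).
\end{align*}

\begin{hypothesis}\label{h2.1}
The measures $\mu_t=f(t,z)dz$, $t\ge0$, are probability measures, $f\in C([0,\infty);L^1(E))$, and the following hold.
\begin{itemize}
\item[\rm(i)] $\sup_{t\le T}\mu_t(|x|+|v|)<\infty$ for all $T$.
\item[\rm(ii)] For a.e.\ $z$, the function $t\mapsto\nu(t,\Phi_tz)$ is locally integrable on $[0,\infty)$.
\item[\rm(iii)] The measures $\vf\mapsto\mu_t(J_t\vf)$ vanish on Lebesgue null sets and, for all $s\le t$ and all Borel $\vf\ge0$,
$$\mu_t(\vf)\ge\mu_s(S_{s,t}\vf)+\int_s^t\mu_r(J_rS_{r,t}\vf)\,dr .$$
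\item[\rm(iv)] For all $s\le t$ and all $\phi\in C^1(\D)$ with bounded gradient,
$$\mu_t(\phi)-\mu_s(\phi)=\int_s^t\mu_r(v\cdot\nabla\phi)\,dr .$$
\end{itemize}
\end{hypothesis}

Nothing is assumed about $\mu_t(\nu)$, so the mean number of collisions may be infinite in every time interval. The notion of solution takes this into account.

\begin{definition}\label{d2.2}\rm
A {\it solution with accumulating collisions} to \eqref{2.1} consists of a probability space with a normal filtration $(\cF_t)$, an $(\cF_t)$-Poisson random measure $N$, a progressively measurable process $Z=(X,V)$ and a predictable set $\cS\subset(0,\infty)$, such that almost surely:
\begin{itemize}
\item[(a)] $V$ is locally integrable, and $X_t=X_0+\int_0^tV_s\,ds$ for all $t\ge0$.
\item[(b)] $\cS$ is closed and has Lebesgue measure zero, and $V$ is c\`adl\`ag off $\cS$.
\item[(c)] Call an atom $(t,\theta,u)$ of $N$ a {\it collision} if $t\notin\cS$ and $u\le k(t,Z_{t-},\theta)$. Then $\cS$ is the set of accumulation points of the collision times. If $[s,t]\cap\cS=\emptyset$, then $V_t-V_s$ is the sum of $c(V_{r-},\theta)-V_{r-}$ over the collisions $(r,\theta,u)$ with $s<r\le t$.
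\end{itemize}
\end{definition}

If $\cS=\emptyset$ a.s., this is an ordinary weak solution to \eqref{2.1}. If $Z_t$ has law $\mu_t$ for all $t$, the compensation formula for $N$ gives, for all Borel $\Psi\ge0$,
\begin{equation}\label{2.2}
\E\sum_{\rm collisions}\Psi(t,Z_{t-},\theta)=\int_0^\infty\!\!\iint\Psi(t,z,\theta)\,k(t,z,\theta)\,\lambda(d\theta)\,\mu_t(dz)\,dt .
\end{equation}

\begin{theorem}\label{t2.3}
Under Hypothesis {\rm\ref{h2.1}}, equation \eqref{2.1} has a solution with accumulating collisions such that, for every $t\ge0$, the law of $Z_t$ is $\mu_t$ and $P(t\in\cS)=0$. Moreover, $Z$ is Markov: for every $t\ge0$, $(Z_r)_{r\ge t}$ and $\cF_t$ are conditionally independent given $Z_t$.
\end{theorem}

\proof We run the minimal process on a time grid and restart the mass that has exploded by an optimal transport of positions. We then select a Markov law among those which share the properties of this scheme, and show that the restarts leave no trace in the position.

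We first redefine $k$ to be zero on the Borel set of those $(t,\Phi_tz)$ for which $z$ violates (ii). Each time section of this set is Lebesgue null, so (iii) remains true. By the compensation formula, a process with marginals $\mu_t$ has a.s.\ the same collisions for both versions of $k$. We may therefore assume that (ii) holds for every $z$.

For $(s,z)\in[0,\infty)\times E$, the {\it minimal process} $Y=Y^{s,z}$ is the following measurable function of $(z,N_{>s})$. Set $\tau_0=s$ and $Y_s=z$. If $\tau_j<\infty$, let $Y_t=\Phi_{t-\tau_j}Y_{\tau_j}$ until the time $\tau_{j+1}$ of the first atom $(t,\theta,u)$ of $N$ such that
$$t>\tau_j,\qquad u\le k(t,\Phi_{t-\tau_j}Y_{\tau_j},\theta).$$
At this time, replace the velocity $v$ by $c(v,\theta)$. If there is no such atom, all later $\tau_i$ are infinite. By (ii), the construction is a.s.\ well defined up to the lifetime $\zeta^{s,z}=\lim_j\tau_j>s$. It has the {\it flow property}: if $s\le r<\zeta^{s,z}$, the minimal process started from $(r,Y_r)$ is the continuation of $Y$ and has the same lifetime.

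We write $p_{s,t}\vf(z)=\E[\vf(Y^{s,z}_t);\,\zeta^{s,z}>t]$. The next lemma is the classical minimality argument of Feller \cite{Fel}.

\begin{lemma}\label{l2.4}
We have $\mu_sp_{s,t}\le\mu_t$ for all $s\le t$. Moreover, for every $t>0$,
\begin{equation}\label{2.3}
\lim_{s\uparrow t}\mu_s(S_{s,t}1)=1 .
\end{equation}
\end{lemma}

\proof Let $p^j_{s,t}\vf(z)=\E[\vf(Y_t^{s,z});\,\tau_{j+1}>t]$. Then $p^0_{s,t}=S_{s,t}$, and a decomposition at the last collision before $t$ gives
$$p^{j+1}_{s,t}=S_{s,t}+\int_s^tp^j_{s,r}J_rS_{r,t}\,dr .$$
By (iii) and induction, $\mu_sp^j_{s,t}\le\mu_t$ for all $j$, and we let $j\to\infty$. Next,
$$\mu_s(S_{s,t}1)=\int f(s,\Phi_sz)\exp\Big(-\int_s^t\nu(r,\Phi_rz)\,dr\Big)dz .$$
As $s\uparrow t$, the first factor tends to $f(t,\Phi_t\,\cdot)$ in $L^1$, and the second tends boundedly to $1$ by (ii). This proves \eqref{2.3}.\qed

Let $\mathsf N$ be the Polish space of locally finite point measures on $(0,\infty)\times\Theta\times(0,\infty)$. We work on $\Omega=\mathsf N\times E^{\cT}$, with coordinates $N$ and $Z_r=(X_r,V_r)$, $r\in\cT$, and set
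$$\cF^0_r=\sigma(N_{\le r},\ Z_s,\ s\le r),\qquad\cG_r=\sigma(N_{>r},\ Z_s,\ s\ge r).$$
For $s\in\cT$ we abbreviate $Y^s=Y^{s,Z_s}$ and $\zeta_s=\zeta^{s,Z_s}$, and we denote the collision times of $Y^s$ by $\tau^s_j$.

Let $\cM$ be the set of laws on $\Omega$ under which $N$ has the above Poisson law and each $Z_r$ has law $\mu_r$. It is compact and metrizable in the weak topology. A function on $\Omega$ is called {\it simple} if it is a finite sum of finite products $H(N)\prod_i\vf_i(Z_{r_i})$ with bounded Borel factors. Each factor can be approximated, in $L^1$ of the fixed law of its argument, by continuous functions with the same bound. Hence
\begin{equation}\label{2.4}
P\mapsto\E_PF\ \mbox{ is continuous on $\cM$ for every simple $F$.}
\end{equation}
Let $\cK$ be the set of $P\in\cM$ such that, for all $s<r$ in $\cT$,
\begin{itemize}
\item[(K1)] $N_{>s}$ is independent of $\cF^0_s$,
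\item[(K2)] $Z_r=Y^s_r$ a.s.\ on $\{\zeta_s>r\}$,
\item[(K3)] $\E_P|X_r-X_s|\le\int_s^r\mu_t(|v|)\,dt$.
\end{itemize}

\begin{lemma}\label{l2.5}
The set $\cK$ is compact and nonempty.
\end{lemma}

\proof Let $\cK_n$ be defined in the same way, with $s,r$ restricted to the grid $2^{-n}\mathbb N_0$. These sets decrease to $\cK$, so it suffices to show that each of them is closed and nonempty.

Condition (K1) is closed by \eqref{2.4}, and (K3) is closed by lower semicontinuity. Condition (K2) says that
$$\E_P\big[(\vf(Z_r)-\vf(Y^s_r))^2;\,\zeta_s>r\big]=0$$
for all bounded Borel $\vf$. The left side is a sum of terms $\E_P[\Psi(Z_s,N_{>s})\psi(Z_r)]$ with bounded Borel $\Psi,\psi$. Under (K1), the pair $(Z_s,N_{>s})$ has a fixed product law, and $\Psi$ can be approximated in $L^1$ of this law by finite sums of products. By \eqref{2.4}, each term is continuous on the set where (K1) holds. Thus $\cK_n$ is closed.

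To construct an element of $\cK_n$, we take a Poisson measure $N$ and an independent $Z_0$ with law $\mu_0$, and proceed along the grid. Let $s<r$ be consecutive grid points. Suppose that $Z_s$ has law $\mu_s$ and is a function of $N_{\le s}$ and of auxiliary variables which are independent of $N$. For $t\in[s,r]$ we define
$$\gamma_t=P(Y^s_t\in\cdot\,,\ \zeta_s>r),\qquad\eta_t=\mu_t-\gamma_t .$$
By Lemma \ref{l2.4}, $\gamma_t\le\mu_sp_{s,t}\le\mu_t$. So the $\eta_t$ are nonnegative measures, all of mass $P(\zeta_s\le r)$. On $\{\zeta_s>r\}$, the position of $Y^s$ is the integral of its velocity on $[s,r]$, so $(\gamma_t)$ satisfies the identity in (iv). Subtracting, we find
$$\eta_r(\phi)-\eta_s(\phi)=\int_s^r\eta_t(v\cdot\nabla\phi)\,dt\le\int_s^r\eta_t(|v|)\,dt$$
for all $\phi\in C^1(\D)$ with $|\nabla\phi|\le1$. By mollification, the outer inequality holds for all $1$-Lipschitz $\phi$. We apply the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil} to the position marginals of $\eta_s,\eta_r$ and attach the velocities by disintegration. This gives a coupling $\pi$ of $\eta_s$ and $\eta_r$ with
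\begin{equation}\label{2.5}
\int|x-\bar x|\,\pi(dz,d\bar z)\le\int_s^r\eta_t(|v|)\,dt .
\end{equation}
On $\{\zeta_s>r\}$ we set $Z_r=Y^s_r$. On the complement, $Z_s$ is distributed according to $\eta_s$, and we draw $Z_r$ from $\pi(\,\cdot\mid Z_s)$ by means of a new independent auxiliary variable. Then $Z_r$ has law $\gamma_r+\eta_r=\mu_r$ and, by \eqref{2.5},
$$\E|X_r-X_s|\le\int_s^r\gamma_t(|v|)\,dt+\int_s^r\eta_t(|v|)\,dt=\int_s^r\mu_t(|v|)\,dt .$$
For $r\in\cT$ outside the grid we let $Z_r$ have law $\mu_r$, independently of everything else. Condition (K1) holds by construction. Conditions (K2) and (K3) hold for consecutive grid points, and extend to all pairs of grid points by the flow property and the triangle inequality.\qed

In the next lemma we concatenate laws at a fixed time, an operation used, e.g., in \cite{BJ} and \cite{Pit}. The passage to a minimal closed set is modelled on Ellis's proof of the existence of idempotents \cite{Ell}.

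\begin{lemma}\label{l2.6}
There is $P\in\cK$ under which, for every $r\in\cT$, the $\sigma$-algebras $\cF^0_r$ and $\cG_r$ are conditionally independent given $Z_r$.
\end{lemma}

\proof For $P,R\in\cK$ and $r\in\cT$, let $P\circ_rR$ be the law which agrees with $P$ on $\cF^0_r$ and with $R$ on $\cG_r$, and under which these $\sigma$-algebras are conditionally independent given $Z_r$. Thus, for bounded $\cF^0_r$-measurable $F$ and $\cG_r$-measurable $G$,
\begin{equation}\label{2.6}
\E_{P\circ_rR}[FG]=\E_P\big[F\,\E_R[G|Z_r]\big]=\E_R\big[\E_P[F|Z_r]\,G\big].
\end{equation}

We claim that $P\circ_rR\in\cK$. Let $s\ge r$, and let $G$ depend only on the atoms of $N$ with times in $(r,s]$ and on the $Z_t$, $r\le t\le s$. By (K1) for $R$,
$$\E_R[G\,H(N_{>s})|Z_r]=\E_R[G|Z_r]\,\E_RH(N_{>s}).$$
With \eqref{2.6}, this gives (K1) for $s\ge r$. In particular, $N_{>r}$ is independent of $\cF^0_r$. Hence $N$ has the Poisson law, and (K1) for $s<r$ follows from (K1) for $P$. Conditions (K2) and (K3) are inherited from $P$ or $R$ if both times lie on the same side of $r$. Otherwise they follow from the flow property and the triangle inequality. This proves the claim.

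The functionals $P\mapsto\E_P[FG]$, with simple $F,G$ as in \eqref{2.6}, are continuous and separate the points of the compact space $\cK$. So they generate its topology. By \eqref{2.4} and \eqref{2.6}, $P\circ_rR$ is therefore continuous in each argument separately. From the definition we also have
\begin{equation}\label{2.7}
P_1\circ_s(P_2\circ_rP_3)=(P_1\circ_sP_2)\circ_rP_3,\qquad s\le r .
\end{equation}

Call a subset of $\cK$ {\it stable} if it is preserved by all the operations $\circ_r$. By compactness and Zorn's lemma, there is a minimal nonempty closed stable set $\cL$. Fix $r\in\cT$ and let
$$\cL_r=\{P\in\cL;\ P=P\circ_rP\}.$$
This set contains $P\circ_rR$ for all $P,R\in\cL$, so it is nonempty. It is also stable. Indeed, for $P,R\in\cL_r$, \eqref{2.7} gives
$$P\circ_sR=(P\circ_sR)\circ_rR\ \mbox{ if }s\le r,\qquad P\circ_sR=P\circ_r(P\circ_sR)\ \mbox{ if }s\ge r .$$
Taking limits in one argument at a time, we see that the closure of $\cL_r$ is stable. By minimality, $\cL_r$ is dense in $\cL$.

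For a simple $\cG_r$-measurable $G$, consider the functions
$$\alpha(P)=\E_P\big[\E_P[G|\cF^0_r]^2\big],\qquad\alpha_0(P)=\E_P\big[\E_P[G|Z_r]^2\big]$$
on $\cL$. The first is the supremum of $\E_P[2FG-F^2]$ over the simple $\cF^0_r$-measurable $F$, and the second is the same supremum over the bounded Borel functions of $Z_r$. By \eqref{2.4}, both are lower semicontinuous. Hence their common points of continuity form a residual subset of $\cL$. Since $\alpha=\alpha_0$ on the dense set $\cL_r$, we have $\alpha(P)=\alpha_0(P)$ at each of these points, that is,
$$\E_P[G|\cF^0_r]=\E_P[G|Z_r].$$
Now let $r$ run through $\cT$, and let $G$ run through the indicators of a countable $\pi$-system of rectangles which generates $\cG_r$. By Baire's theorem, some $P\in\cL$ satisfies all these identities.\qed

We return to the proof of Theorem \ref{t2.3}, with $P$ given by Lemma \ref{l2.6}. Let $\cF_t$ be the augmentation of $\bigcap_{r>t}\cF^0_r$ by the null sets. By (K1), $N_{>r}$ is independent of $\cF_t$ for all dyadic $r>t$. Letting $r\downarrow t$, we see that $N$ is an $(\cF_t)$-Poisson random measure.

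\medskip\noindent{\it The process and its marginals.} Set
$$O=\{0\}\cup\bigcup_{s\in\cT}(s,\zeta_s),\qquad\cS=[0,\infty)\setminus O .$$
Since $\zeta_0>0$, the set $\cS$ is closed. It is predictable, because $(s,\zeta_s)$ is the union of the stochastic intervals $(s,\tau^s_j]$. We have $P(\tau^s_1>t)=\mu_s(S_{s,t}1)$. So \eqref{2.3} shows that, for each fixed $t>0$,
\begin{equation}\label{2.8}
\mbox{a.s.\ there is $s\in\cT$ with }s<t<\tau^s_1 .
\end{equation}
Hence $P(t\in\cS)=0$. It follows that a.s.\ $\cT\subset O$ and, by Fubini's theorem, $\cS$ is Lebesgue null.

By (K2) and the flow property, a.s.\ any two intervals $[s,\zeta_s)$ and $[r,\zeta_r)$ which meet have the same right endpoint, and $Y^s=Y^r$ on their intersection. We can thus define $Z_t=Y^s_t$ for $t\in[s,\zeta_s)$. This extends $(Z_r)_{r\in\cT}$ to $O$. On $\cS$ we set $V_t=0$, so that $V$ is progressively measurable. For $s<t$, Lemma \ref{l2.4} gives
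$$P(Z_t\in\cdot\,,\ \zeta_s>t)=\mu_sp_{s,t}\le\mu_t .$$
By \eqref{2.3}, the mass of the left side tends to $1$ as $s\uparrow t$. Therefore $Z_t$ has law $\mu_t$.

\medskip\noindent{\it Properties {\rm(b)} and {\rm(c)}.} Since overlapping intervals have the same right endpoint, no finite $\zeta_s$ lies in $O$. Hence a compact interval in $O$ is contained in a single $[s,\zeta_s)$. It carries finitely many collisions, and on it $V$ is c\`adl\`ag and satisfies the identity in (c). If $t\in\cS$, then $s<\zeta_s\le t$ for every dyadic $s<t$, so the collision times accumulate at $t$. This proves (b) and (c).

\medskip\noindent{\it Property {\rm(a)}.} Let $s<r$ be in $\cT$, and let $[t_n^-,t_n^+)$ be the interval of the grid $2^{-n}\mathbb N_0$ which contains $t$. For large $n$,
$$\ell_n=\int_s^r2^n|X_{t_n^+}-X_{t_n^-}|\,dt$$
is the sum of the lengths of the increments of $X$ along the grid in $[s,r]$. So $\ell_n$ increases to a limit $\ell\ge|X_r-X_s|$. By (K3) and monotone convergence,
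$$\E\ell\le\int_s^r\mu_t(|v|)\,dt=\E\int_s^r|V_t|\,dt<\infty .$$
On the other hand, the integrand in $\ell_n$ tends to $|V_t|$ at every $t\in O$ which is not a collision time, hence a.e. By Fatou's lemma, $\ell\ge\int_s^r|V_t|\,dt$. The two inequalities force $\ell=\int_s^r|V_t|\,dt$ a.s. Consequently, a.s.,
$$|X_r-X_s|\le\int_s^r|V_t|\,dt\quad\mbox{for all }s<r\mbox{ in }\cT .$$
Thus $X$, which is continuous on $O$, extends to a locally absolutely continuous path on $[0,\infty)$. Its derivative equals $V_t$ for a.e.\ $t\in O$, and (a) follows.

\medskip\noindent{\it The Markov property.} Let $G$ be a bounded Borel function of $(Z_{t_1},\dots,Z_{t_m})$, where $t<t_1<\dots<t_m$, and let $r\in\cT\cap(t,t_1)$. By \eqref{2.8}, $G$ is a.s.\ equal to a $\cG_r$-measurable function. Lemma \ref{l2.6} gives $\E[G|\cF^0_r]=g_r(Z_r)$ with $|g_r|\le\|G\|_\infty$. Hence
$$\E\big|\E[G|\cF_t]-g_r(\Phi_{r-t}Z_t)\big|\le2\|G\|_\infty\,P(Z_r\ne\Phi_{r-t}Z_t).$$
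The right side tends to $0$ as $r\downarrow t$, by \eqref{2.8} if $t>0$, and because $\tau_1^0>0$ if $t=0$. So $\E[G|\cF_t]$ is a.s.\ a function of $Z_t$, and Theorem \ref{t2.3} is proved.\qed

\begin{remark}\label{r2.7}\rm
Condition (iv) cannot be dropped. If a process with marginals $\mu_t$ satisfies (a) and (i) holds, then (iv) follows by taking expectations in $\phi(X_t)-\phi(X_s)=\int_s^tV_r\cdot\nabla\phi(X_r)\,dr$.
\end{remark}

\section{Solutions to the Boltzmann equation}\label{s3}

We consider \eqref{1.2} under one of two sets of assumptions. The first is that of \cite{DL}.
\begin{itemize}
\item[(H1)] $B(\xi,\sigma)$ is a nonnegative Borel function of $|\xi|$ and $\xi\cdot\sigma$. The function $A(\xi)=\int B(\xi,\sigma)\,d\sigma$ is locally integrable and, for every $R>0$,
$$\int_{|v|\le R}A(v-w)\,dv=o(|w|^2)\quad\mbox{as }|w|\to\infty .$$
\item[(H2)] $f_0$ is a probability density on $E$ with $\int f_0(|x|^2+|v|^2+|\log f_0|)\,dz<\infty$.
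\item[(H1)$'$] $B(\xi,\sigma)=\beta(|\xi|)\,b(\xi\cdot\sigma/|\xi|)$, where $\beta$ is continuous, $0\le\beta(r)\le\Lambda r$ for some $\Lambda>0$, $b\ge0$, and $\int b(e\cdot\sigma)\,d\sigma=1$ for unit vectors $e$.
\item[(H2)$'$] (H2) holds, $\D=\T^d$, and $f_0$ depends only on $x_1$ and $v$.
\end{itemize}
Assumption (H1) covers hard spheres and the hard, Maxwellian and soft potentials with angular cutoff. Assumption (H1)$'$ implies (H1). Hard spheres in dimension three correspond to $\beta(r)=\Lambda r$ and constant $b$.

\subsection{General data}

Given $f\ge0$, we set
$$\nu(t,x,v)=\int A(v-w)f(t,x,w)\,dw,\qquad\Gamma(s,t,z)=\int_s^t\nu(r,\Phi_rz)\,dr,$$
so that $Q^-(f)=\nu f$. We use the following form of the DiPerna--Lions theorem; see \cite{DL}, \cite{DL2}, \cite[Chapter 5]{CIP} and, for the torus, \cite{BGL}.

\begin{theorem}[DiPerna--Lions]\label{t3.1}
Under {\rm(H1)} and {\rm(H2)}, there is a function $f\in C([0,\infty);L^1(E))$ with $f(0)=f_0$ such that each $f(t)$ is a probability density and the following hold. For all $T>0$,
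\begin{gather}
\sup_{t\le T}\int f(t)\big(|x|^2+|v|^2+|\log f(t)|\big)dz<\infty,\label{3.1}\\
\int_0^T\!\!\int B\,(a'-a)\log\frac{a'}a\,d\sigma\,dw\,dz\,dt<\infty,\label{3.2}
\end{gather}
where $a=f(t,x,v)f(t,x,w)$ and $a'=f(t,x,v')f(t,x,w')$. For all $s\le t$ and a.e.\ $z$,
\begin{equation}\label{3.3}
f(t,\Phi_tz)=f(s,\Phi_sz)e^{-\Gamma(s,t,z)}+\int_s^tQ^+(f)(r,\Phi_rz)\,e^{-\Gamma(r,t,z)}dr .
\end{equation}
Finally, in the sense of distributions,
\begin{equation}\label{3.4}
\partial_t\int f\,dv+{\rm div}_x\int vf\,dv=0 .
\end{equation}
\end{theorem}

Any $f$ with these properties, however it was obtained, will be called a {\it DiPerna--Lions solution}. We fix a finite Borel version of $f$ which represents $f(t)$ for every $t$, and choose in Section \ref{s2}
\begin{equation}\label{3.5}
\begin{gathered}
\Theta=\R^d\times S^{d-1},\qquad\lambda=dw\,d\sigma,\qquad c(v,w,\sigma)=v',\\
k(t,x,v,w,\sigma)=B(v-w,\sigma)f(t,x,w).
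\end{gathered}
\end{equation}
We recall that the map
\begin{equation}\label{3.6}
(v,w,\sigma)\mapsto\Big(v',\,w',\,\frac{v-w}{|v-w|}\Big)
\end{equation}
is an involution which preserves the measure $B(v-w,\sigma)\,dv\,dw\,d\sigma$.

\begin{proposition}\label{p3.2}
Under {\rm(H1)}, every DiPerna--Lions solution satisfies Hypothesis {\rm\ref{h2.1}} with the coefficients \eqref{3.5}.
\end{proposition}

\proof Condition (i) is contained in \eqref{3.1}. By (H1),
\begin{equation}\label{3.7}
\int_0^T\!\!\int_{\D}\int_{|v|\le R}\nu\,dv\,dx\,dt\le C_R\int_0^T\mu_t(1+|v|^2)\,dt<\infty .
\end{equation}
Since $\Phi_t$ preserves $dz$ and $v$, (ii) follows by Fubini's theorem. By \eqref{3.6}, $\mu_t(J_t\vf)=\int Q^+(f)(t,z)\vf(z)\,dz$, so this measure vanishes on null sets. We multiply \eqref{3.3} by $\vf(\Phi_tz)$, integrate in $z$, and use
$$\vf(\Phi_tz)e^{-\Gamma(r,t,z)}=(S_{r,t}\vf)(\Phi_rz).$$
This gives (iii), with equality. For $\phi\in C_c^\infty(\D)$, (iv) follows from \eqref{3.4} and the continuity of $f$ in $L^1$. By \eqref{3.1}, it extends to all $\phi\in C^1(\D)$ with bounded gradient by cutoff and mollification.\qed

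\subsection{Plane-symmetric data}

\begin{theorem}\label{t3.3}
Under {\rm(H1)$'$} and {\rm(H2)$'$}, there is a DiPerna--Lions solution $f$, depending only on $(t,x_1,v)$, which satisfies \eqref{1.3}. In particular, $Q^\pm(f)\in L^1((0,T)\times E)$ for all $T$, and $f$ solves \eqref{1.2} in the sense of distributions.
\end{theorem}

\proof We use the approximation scheme by which Theorem \ref{t3.1} is proved in the works cited above. Choose smooth bounded kernels $B_n=\beta_nb_n$, compactly supported in $\xi$, which satisfy (H1)$'$ with the same $\Lambda$. We require that $\beta_n\to\beta$ locally uniformly and that $b_n(e\cdot\sigma)\to b(e\cdot\sigma)$ a.e.\ and in $L^1(d\sigma)$. Choose also smooth positive probability densities $f_{0,n}(x_1,v)$, rapidly decreasing in $v$, which tend to $f_0$ in $L^1$ with bounded energy and entropy. The problems
\begin{equation}\label{3.8}
\partial_tf_n+v\cdot\nabla_xf_n=\kappa_n\big(Q^+_n(f_n)-Q^-_n(f_n)\big),\quad\kappa_n=\Big(1+\frac1n\int f_n\,dv\Big)^{-1},
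\end{equation}
with $f_n(0)=f_{0,n}$ and with $Q_n^\pm$ built from $B_n$, have unique global nonnegative solutions of mass one. These satisfy \eqref{3.1}, and \eqref{3.2} with $\kappa_nB_n$ in place of $B$, uniformly in $n$. Along a subsequence, $f_n$ converges weakly in $L^1((0,T)\times E)$, for all $T$, to a DiPerna--Lions solution $f$, and
\begin{equation}\label{3.9}
\int f_n\psi\,dv\to\int f\psi\,dv\ \mbox{ strongly in }L^1((0,T)\times\D),\quad\psi\in C_c(\R^d).
\end{equation}
By uniqueness and translation invariance, $f_n$ and $f$ depend on $x$ only through $x_1$. From now on we write $x\in\T$ for $x_1$.

Fix $T$ and $n$, and write $h=f_n$, $a=h(v)h(w)$, $a'=h(v')h(w')$. Let $m$ be the measure $\kappa_nB_n\,dt\,dx\,dv\,dw\,d\sigma$, with $t\in(0,T)$. We set
\begin{gather*}
\cN=\int a\,dm,\qquad D=\int(a'-a)\log\frac{a'}a\,dm,\\
I=\int_0^T\!\!\int_\T\iint|v_1-w_1|\,a\,dv\,dw\,dx\,dt .
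\end{gather*}
The number $\cN$ is finite, because $B_n$ is bounded and $\kappa_n\int h\,dv\le n$. Let $C_0$ be a bound, independent of $n$, for $D$ and for $\sup_{t\le T}\int h(|v|^2+|\log h|)\,dz$. We shall estimate $\cN$ by $I$, and $I$ by a small multiple of $\cN$.

\begin{lemma}\label{l3.4}
There is $\delta>0$, independent of $n$, such that
\begin{equation}\label{3.10}
\cN\le\frac{2\Lambda}\delta\,I+\frac{2C_0}{\log2}\,.
\end{equation}
\end{lemma}

\proof The functions $\sigma\mapsto b_n(e\cdot\sigma)$, $n\ge1$, $|e|=1$, are uniformly integrable. So there is $\delta>0$ such that, for all $n$ and $e$,
\begin{equation}\label{3.11}
\int_{\{|\sigma_1|\le\delta\}}b_n(e\cdot\sigma)\,d\sigma\le\frac14 .
\end{equation}
Let $W=\{|v_1-w_1|\le\delta|v-w|\}$. Outside $W$ we have $\beta_n(|v-w|)\le\Lambda\delta^{-1}|v_1-w_1|$, so that $\int_{W^c}a\,dm\le\Lambda\delta^{-1}I$. The involution \eqref{3.6} preserves $m$, exchanges $a$ and $a'$, and maps $W$ onto $\{|\sigma_1|\le\delta\}$. Distinguishing the cases $a'\le2a$ and $a'>2a$, we also have the standard inequality
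$$a'\le2a+\frac1{\log2}\,(a'-a)\log\frac{a'}a .$$
Therefore, by \eqref{3.11},
$$\int_Wa\,dm=\int_{\{|\sigma_1|\le\delta\}}a'\,dm\le2\int_{\{|\sigma_1|\le\delta\}}a\,dm+\frac D{\log2}\le\frac\cN2+\frac{C_0}{\log2}.$$
Adding the two estimates and using $\cN<\infty$, we obtain \eqref{3.10}.\qed

For $0<r<\frac14$, let $M(r)$ be the supremum of $\int_{U\times\R^d}f_n(t)\,dx\,dv$ over all $n$, all $t\le T$ and all arcs $U\subset\T$ of length $4r$. We split this integral according to whether $|v|>R$, or $f_n>K$, or neither. For $R>0$ and $K>1$ this gives
$$M(r)\le\frac{C_0}{R^2}+\frac{C_0}{\log K}+4rK(2R)^d .$$
Hence
\begin{equation}\label{3.12}
\lim_{r\to0}M(r)=0 .
\end{equation}

\begin{lemma}\label{l3.5}
For $0<r<\frac14$, we have
\begin{equation}\label{3.13}
I\le1+\frac{T\sqrt{C_0}}r+2M(r)\,\cN .
\end{equation}
\end{lemma}

\proof Define $g$ on $\T=[-\frac12,\frac12)$ by $g(y)=\frac12\,{\rm sgn}(y)(1-|y|/r)^+$. Its distributional derivative is the Dirac mass at $0$ minus $\frac1{2r}\one_{(-r,r)}$. For $\ve<r$, let $\varrho_\ve$ be an even nonnegative mollifier supported in $[-\ve,\ve]$, and let $g_\ve=g*\varrho_\ve$. Then $g_\ve$ is odd and is supported in $[-2r,2r]$, and
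$$|g_\ve|\le\frac12,\qquad g_\ve'\ge\varrho_\ve-\frac1{2r}.$$
Consider the interaction functional
$$G(t)=\int g_\ve(x-y)\,{\rm sgn}(v_1-w_1)\,h(t,x,v)\,h(t,y,w)\,dx\,dv\,dy\,dw ,$$
which satisfies $|G|\le\frac12$. Let $q$ be the right side of \eqref{3.8}, so that $\int_0^T\|q(t)\|_{L^1}dt\le2\cN$. The map $t\mapsto h(t,\Phi_t\,\cdot)$ is absolutely continuous in $L^1$, with derivative $q(t,\Phi_t\,\cdot)$. After the substitution $(x,y)\mapsto(x+tv_1,y+tw_1)$ we may therefore differentiate $G$. Since $g_\ve(x-y)\,{\rm sgn}(v_1-w_1)$ is symmetric in $(x,v)$ and $(y,w)$, we get
\begin{align*}
G'(t)={}&\int g_\ve'(x-y)\,|v_1-w_1|\,h(t,x,v)\,h(t,y,w)\\
&+2\int g_\ve(x-y)\,{\rm sgn}(v_1-w_1)\,q(t,x,v)\,h(t,y,w).
\end{align*}
The second term is at most $M(r)\|q(t)\|_{L^1}$ in absolute value. Moreover, $\int|v_1-w_1|\,h(t,x,v)h(t,y,w)\le2\sqrt{C_0}$. Integrating over $(0,T)$, we obtain
$$\int_0^T\!\!\int|v_1-w_1|\,h(t,x,v)\,(\varrho_\ve*_xh)(t,x,w)\le1+\frac{T\sqrt{C_0}}r+2M(r)\cN .$$
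Along a sequence $\ve\to0$ we have $\varrho_\ve*_xh\to h$ a.e., and Fatou's lemma gives \eqref{3.13}.\qed

We now complete the proof of Theorem \ref{t3.3}. By \eqref{3.12}, we can fix $r$ such that $4\Lambda\delta^{-1}M(r)\le\frac12$. Inserting \eqref{3.13} into \eqref{3.10} and using again that $\cN<\infty$, we find
\begin{equation}\label{3.14}
\cN\le C_1:=\frac{4\Lambda}\delta\Big(1+\frac{T\sqrt{C_0}}r\Big)+\frac{4C_0}{\log2},
\end{equation}
and $C_1$ does not depend on $n$.

It remains to pass to the limit. For $\chi\in C_c(\R^d)$ with $0\le\chi\le1$ and for $K>0$, set
$$\psi_n(t,x,v)=\chi(v)\min\Big\{K,\ \kappa_n\int\beta_n(|v-w|)\chi(w)f_n(t,x,w)\,dw\Big\}.$$
Let $\psi$ be defined in the same way, with $1,\beta,f$ in place of $\kappa_n,\beta_n,f_n$. We have $0\le1-\kappa_n\le\frac1n\int f_n\,dv$. Together with \eqref{3.9} and the locally uniform convergence of $\beta_n$, this shows that $\psi_n\to\psi$ in measure. The $\psi_n$ are uniformly bounded, and the $f_n$ converge weakly in $L^1$, so they are uniformly integrable. Hence, by \eqref{3.14},
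$$\int_0^T\!\!\int f\psi\,dz\,dt=\lim_{n\to\infty}\int_0^T\!\!\int f_n\psi_n\,dz\,dt\le C_1 .$$
Letting $K\uparrow\infty$ and $\chi\uparrow1$, we obtain \eqref{1.3}. By \eqref{3.6}, $Q^+(f)$ has the same integral as $Q^-(f)$. Finally, \eqref{3.3} says that $f$ has the derivative $Q^+(f)-Q^-(f)$ along a.e.\ free trajectory. As this function is integrable, \eqref{1.2} holds in the sense of distributions.\qed

\begin{remark}\label{r3.6}\rm
Interaction functionals of Glimm's type were used for discrete velocity models by Bony \cite{Bon} and for the Boltzmann equation by Cercignani \cite{Cer1}, who also used the entropy dissipation to pass from $v_1-w_1$ to $v-w$. The idea that the entropy makes the mass locally small goes back to Crandall and Tartar; see \cite{Tar}. The functional in \cite{Bon}, \cite{Cer1} has the weight $v_1-w_1$. It is unaffected by collisions, but it controls $\int|v_1-w_1|^2a$, which is too weak at small relative velocities. The weight ${\rm sgn}(v_1-w_1)$ in Lemma \ref{l3.5} produces the first power, as needed for hard spheres. It is affected by collisions, and this error is absorbed by \eqref{3.12}.
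\end{remark}

\section{Solution of the McKean--Vlasov SDE}\label{s4}

With the coefficients \eqref{3.5}, the first two lines of \eqref{1.1} are equation \eqref{2.1}. By a solution with accumulating collisions to \eqref{1.1} we mean such a solution to \eqref{2.1} for which $Z_t=(X_t,V_t)$ has the density $f(t)$ for every $t\ge0$.

\begin{theorem}\label{t4.1}
{\rm(I)} Assume {\rm(H1)} and {\rm(H2)}, and let $f$ be any DiPerna--Lions solution. Then \eqref{1.1} has a solution with accumulating collisions which is a Markov process and satisfies
$$P\circ(X_t,V_t)^{-1}=f(t,x,v)\,dx\,dv,\qquad P(t\in\cS)=0,\qquad t\ge0 .$$
The mean measure of its collisions $(t,X_t,V_{t-},w,\sigma)$ is
\begin{equation}\label{4.1}
B(v-w,\sigma)f(t,x,v)f(t,x,w)\,dt\,dx\,dv\,dw\,d\sigma .
\end{equation}
Almost surely, for all $K,T>0$, only finitely many collisions before time $T$ satisfy $|V_{t-}|+f(t,X_t,V_{t-})\le K$.

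\smallskip\noindent{\rm(II)} Assume {\rm(H1)$'$} and {\rm(H2)$'$}, and let $f$ be the solution from Theorem {\rm\ref{t3.3}}. Let $N$ and an independent $(X_0,V_0)$ with density $f_0$ be given. Then \eqref{1.1} has a global strong solution with the marginals $f(t)$, in the ordinary sense. It is a Markov process, and its mean number of collisions in every bounded time interval is finite.
\end{theorem}

\proof (I) The process is given by Proposition \ref{p3.2} and Theorem \ref{t2.3}, and \eqref{4.1} is \eqref{2.2}. By \eqref{4.1}, the mean number of collisions before $T$ with $|V_{t-}|+f(t,X_t,V_{t-})\le K$ is at most
$$K\int_0^T\!\!\int_\D\int_{|v|\le K}\nu\,dv\,dx\,dt,$$
which is finite by \eqref{3.7}.

(II) Let $Y$ be the minimal process started from $(X_0,V_0)$ at time $0$, with lifetime $\zeta$. It is adapted to $(X_0,V_0)$ and $N$. By the compensation formula, Lemma \ref{l2.4} and Theorem \ref{t3.3}, its mean number of collisions before $T\wedge\zeta$ equals
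$$\int_0^T(\mu_0p_{0,t})(\nu(t,\cdot))\,dt\le\int_0^T\!\!\int Q^-(f)\,dz\,dt<\infty .$$
Hence $\zeta=\infty$ a.s. The law $\mu_0p_{0,t}$ of $Y_t$ is then a probability measure dominated by $\mu_t$, so it equals $\mu_t$. As noted in the proof of Theorem \ref{t2.3}, the modification of $k$ on a null set does not affect such a process. Thus $Y$ solves \eqref{1.1}. By the flow property, it is Markov with the transition kernels $p_{s,t}$.\qed

\begin{remark}\label{r4.2}\rm\
\begin{itemize}
\item[(i)] The constructions in \cite{Tan}, \cite{Szn}, \cite{Fou} concern spatially homogeneous solutions, and in \cite{GM}, \cite{ARS}, \cite{FRS} the value $f(t,X_t,w)$ is replaced by an average over nearby positions. In both settings no product of two densities at the same point has to be integrated in $x$. The unmollified equation is treated in \cite{RS} for solutions which are assumed to satisfy additional bounds, not known for large data. Several of these papers allow kernels without angular cutoff, which are not covered here.
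\item[(ii)] In one space dimension, the solutions with integrable collision terms in \cite{Cer1} and the strong solutions in \cite{BCP} require a kernel which is truncated at small relative velocities. This excludes hard spheres. In \cite{Cer2} the truncation is removed for a weaker notion of solution. To our knowledge, \eqref{1.3} is new for untruncated hard spheres with large plane-symmetric data.
\item[(iii)] The Markov property of a superposition solution is usually derived from a uniqueness assumption on the linearized equation; see \cite{BCR} for recent results on diffusions. Theorem \ref{t4.1} makes no such assumption.
\end{itemize}
\end{remark}

We close with a remark on uniqueness and on what remains open.

\begin{remark}\label{r4.3}\rm
Fix $f$, $(X_0,V_0)$ and $N$. By induction over the collisions, every solution with accumulating collisions and marginals $f(t)$ coincides with the minimal process up to $\inf\cS=\zeta$. Hence, in part (II), pathwise uniqueness holds among the solutions with these marginals. In part (I), the following are equivalent: $\cS=\emptyset$ a.s.; $\zeta=\infty$ a.s.; $\mu_0p_{0,t}=\mu_t$ for all $t$. They hold whenever \eqref{1.3} does. We do not know whether they hold for every DiPerna--Lions solution. By Theorem \ref{t4.1}, collisions can accumulate only if $|V_{t-}|+f(t,X_t,V_{t-})$ tends to infinity along them. We make no claim on the uniqueness of $f$ itself.
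\end{remark}

\end{document}
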